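\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\St}{\mathrm{St}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\gen}[2]{\pi^{#1}_{#2}}
\newcommand{\inner}[1]{\iota^{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\med}{\mathrm{med}}

\begin{document}
\pagestyle{plain}

\title{Non-positive Curvature of the Pure Symmetric Automorphisms of a Right-Angled Artin Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which right-angled Artin groups have a CAT(0) group of pure symmetric automorphisms, answering a question of Koban and Piggott. The group is CAT(0) exactly when the defining graph avoids two explicit configurations of separating intersections of links. We also show that it is virtually cocompactly cubulated exactly when the graph has no separating intersection of links at all.
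\end{abstract}

\maketitle

\section{Introduction}

In 1995, Laurence proved that the pure symmetric automorphism group $P\Sigma(A)$ of a right-angled Artin group $A$ is generated by partial conjugations \cite{Laurence}. This group consists of the automorphisms which send each standard generator to a conjugate of itself. When $A$ is free it is the McCool group, or pure loop braid group. When $A$ has no transvections it has finite index in $\Aut(A)$.

The structure of $P\Sigma(A)$ depends on how stars separate the defining graph $\Gamma$. We call the connected components of $\Gamma\setminus\St(a)$ the \emph{components of $a$}. A \emph{separating intersection of links} (SIL), written $(a,b\mid M)$, consists of distinct non-adjacent vertices $a,b$ and a set $M$ which is a component of both \cite{GPR}. Charney, Ruane, Stambaugh and Vijayan showed that $P\Sigma(A)$ is a right-angled Artin group when $\Gamma$ has no SIL \cite{CRSV}, and Koban and Piggott used the BNS-invariant to prove the converse \cite{KP}. They asked for geometric counterparts of this dichotomy, and specifically whether $P\Sigma(A)$ is a CAT(0) group when $\Gamma$ has a SIL \cite[Question 1.1]{KP}.

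We answer their question for every graph. Both outcomes occur, and two configurations decide between them.

\begin{defn}
A \emph{fork} is a pair of SILs $(a,b\mid M)$ and $(a,b'\mid M)$ such that $b$ and $b'$ lie in different components of $a$. A \emph{SIL triple} is a set of vertices $a,b,c$ which lie in three different components of $\Gamma\setminus(\Lk(a)\cap\Lk(b)\cap\Lk(c))$.
\end{defn}

SIL triples are the flexible SILs of Sale and Susse \cite{SS}. An action is \emph{geometric} if it is proper, cocompact and isometric, and a group is \emph{CAT(0)} if it acts geometrically on a proper CAT(0) space.

\begin{mainthm}\label{Theorem:A}
The following are equivalent:
\begin{enumerate}
\item $P\Sigma(A)$ is a CAT(0) group;
\item $P\Sigma(A)$ has a CAT(0) subgroup of finite index;
\item $\Gamma$ contains no fork and no SIL triple.
\end{enumerate}
\end{mainthm}

The presence of a SIL is detected by a finer geometric property.

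\begin{mainthm}\label{Theorem:B}
Some finite-index subgroup of $P\Sigma(A)$ acts geometrically on a CAT(0) cube complex if and only if $\Gamma$ has no SIL. In particular, $P\Sigma(A)$ is commensurable to a right-angled Artin group if and only if $\Gamma$ has no SIL.
\end{mainthm}

Thus each group $P\Sigma(A)$ is either a right-angled Artin group, or CAT(0) but not virtually cocompactly cubulated, or not virtually CAT(0), and one can read off which from $\Gamma$. For example, the McCool group of rank $n$ is CAT(0) only for $n\le 2$. When $A$ has no transvections, the theorems describe $\Aut(A)$ up to finite index.

Work on $P\Sigma(A)$ since \cite{KP} has concentrated on algebraic and homological invariants; see \cite{DW, EZ, Ardaiz}. As for curvature, $\Aut(F_2)$ is CAT(0) \cite{PRW}, while $\Aut(F_n)$ is not for $n\ge3$ by an argument of Gersten which uses transvections \cite{Gersten}. For the related outer automorphism groups of universal Coxeter groups, Cunningham ruled out an equivariant CAT(0) metric on one natural complex \cite{Cunningham}. Our obstructions apply to every CAT(0) space. They rest on the cocompactness of centralizers, in the manner of Ruane \cite{Ruane}. The proof of Theorem~\ref{Theorem:B} uses convex hulls of axes, in the spirit of Wise and Woodhouse \cite{WW}.

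Day and Wade determined when $P\Sigma(A)/\Inn(A)$ is a right-angled Artin group \cite{DW}. We leave open the corresponding geometric question.

\begin{ques}
For which graphs $\Gamma$ is $P\Sigma(A)/\Inn(A)$ a CAT(0) group?
\end{ques}

The sections are arranged as follows. In \S\ref{prelim} we collect facts about partial conjugations. In \S\ref{obstructions} we show that forks and SIL triples are obstructions, treating the former in \S\ref{forks} and the latter in \S\ref{triples}. In \S\ref{twists} we build non-positively curved spaces for certain groups of twists, and in \S\ref{positive} we use them to finish the proof of Theorem~\ref{Theorem:A}. Theorem~\ref{Theorem:B} is proved in \S\ref{cubes}.

\section{Partial conjugations}\label{prelim}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, let $A$ be its right-angled Artin group, and put $G=P\Sigma(A)$. Deleting a vertex adjacent to all other vertices changes neither $G$ nor the SILs, forks and SIL triples. We therefore assume that there is no such vertex, so that $A$ has trivial center.

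For $U\subseteq V$, let $A_U$ be the subgroup generated by $U$. We use the standard facts that roots in $A$ are unique, that $A_U\cap A_{U'}=A_{U\cap U'}$, and that the centralizer of $A_U$ is generated by the vertices $v$ with $U\subseteq\St(v)$ (see \cite{Servatius}). Killing $V\setminus U$ gives a retraction $A\to A_U$ with $G$-invariant kernel, and hence a homomorphism $G\to P\Sigma(A_U)$.

If $K$ is a union of components of $a$, then $\gen aK$ is the automorphism which sends $v\in K$ to $a^{-1}va$ and fixes the other vertices. Those with $K$ a single component generate $G$ \cite{Laurence}. We write $\inner a$ for the inner automorphism $w\mapsto a^{-1}wa$. For $M\subseteq V$, let $\partial M$ be the set of vertices outside $M$ which have a neighbor in $M$. The next lemma follows directly from the definitions (compare \cite{GPR}).

\begin{lem}\label{Lemma:Basic}
\begin{enumerate}
\item A non-empty connected set $M$ is a component of $a$ if and only if $a\notin M\cup\partial M$ and $\partial M\subseteq\Lk(a)$.
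\item The automorphisms $\gen aK$ and $\gen bL$ commute if $b\in\St(a)$, if $\{a\}\cup K\subseteq L$, or if $\{a\}\cup K$ and $\{b\}\cup L$ are disjoint.
\end{enumerate}
\end{lem}

\begin{lem}\label{Lemma:FreeProduct}
Let $P,Q$ be non-trivial groups. If $P$ and $w^{-1}Qw$ generate $P\ast Q$, then $w\in QP$.
\end{lem}

\begin{proof}
Write $w=qw'p$, where $q\in Q$, $p\in P$, and $w'$ is trivial or is a reduced word beginning in $P$ and ending in $Q$. If $w'\neq1$, then normal forms show that $\langle P,w'^{-1}Qw'\rangle$ meets $Q$ trivially.
\end{proof}

\begin{lem}\label{Lemma:FreeQuotient}
Let $F$ be free on a finite set $U$ with $|U|\ge2$, and let $k\ge1$. For $u\in U$, let $\beta_u$ be the automorphism of $F\ast\langle m\rangle$ which fixes $F$ and sends $m$ to $u^{-k}mu^k$. If $g\in P\Sigma(F\ast\langle m\rangle)$ commutes with every $\beta_u$, then $g$ induces an inner automorphism of the quotient $F$. If in addition $g$ fixes $F$ pointwise, then $g=1$.
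\end{lem}

\begin{proof}
Write $g(m)=w^{-1}mw$. Comparing $g\beta_u(m)$ with $\beta_ug(m)$ gives $w\,g(u)^k\in\langle m\rangle u^k\beta_u(w)$. Killing $m$, we obtain $\bar g(u)^k=\bar w^{-1}u^k\bar w$, so $\bar g$ is conjugation by $\bar w$. If $g$ fixes $F$ pointwise, then $\bar w=1$. Since $w\in\langle m\rangle F$ by Lemma~\ref{Lemma:FreeProduct}, we then have $g(m)=m$.
\end{proof}

\section{Two obstructions}\label{obstructions}

Let a group $G_0$ act geometrically on a proper metric space with base point $x_0$, and fix $r>0$. For a finite tuple $S$ in $G_0$, let $C(S)$ be its centralizer in $G_0$, and put
\[ Y(S)=\{x \mid d(x,sx)\le r \text{ for all } s\in S\}. \]
The following facts are well known (compare \cite{Ruane}).

\begin{lem}\label{Lemma:Displacement}
\begin{enumerate}
\item The tuples $S$ of a given length with $Y(S)\ne\emptyset$ fall into finitely many conjugacy classes. Each $Y(S)$ lies in a bounded neighborhood of $C(S)x_0$.
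\item Suppose the space is CAT(0), every element of $S$ commutes with every element of $S'$, and $Y(S')\neq\emptyset$. Then $Y(S')$ is closed and convex, and the nearest-point projection to $Y(S')$ maps $Y(S)$ into $Y(S)\cap Y(S')$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $x\in Y(S)$ is uniformly close to some $gx_0$, and by properness $g^{-1}Sg$ then belongs to a fixed finite set of tuples. Two elements $g$ giving the same tuple lie in the same coset $C(S)g$. This proves (1). For (2), displacement functions are convex. The set $Y(S')$ is $S$-invariant, so the projection commutes with $S$, and it does not increase distances \cite[II.2.4]{BH}.
\end{proof}

In the rest of this section we suppose that a finite-index subgroup $G_0\le G$ acts geometrically on a proper CAT(0) space. We fix $k\ge1$ such that $g^k\in G_0$ for all $g\in G$. We take $r$ so large that all the $k$-th powers of elements $\inner a$ and $\gen aK$ move $x_0$ by at most $r$.

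\subsection{Forks}\label{forks}

\begin{prop}\label{Prop:Fork}
The graph $\Gamma$ has no fork.
\end{prop}

\begin{proof}
Suppose $(a,b\mid M)$ and $(a,b'\mid M)$ form a fork. Let $K$ be the component of $a$ containing $b$, and let $m\in M$. The vertices $a,b,b',m$ are pairwise non-adjacent. Put $F=\langle a,b,b'\rangle$ and $\varphi=(\gen aK)^k$, so that $\varphi(F)=F$. Let
\[ S=\bigl((\inner a)^k,(\inner b)^k,(\inner{b'})^k\bigr),\qquad S'=\bigl((\gen aM)^k,(\gen bM)^k,(\gen{b'}M)^k\bigr),\]
and let $S_n=\varphi^nS\varphi^{-n}$. The entries of $S_n$ are conjugations by elements of $F$, and the entries of $S'$ fix $F$ pointwise. Hence they commute.

Since $\varphi^nx_0\in Y(S_n)$, Lemma~\ref{Lemma:Displacement}(2) gives $Y(S_n)\cap Y(S')\ne\emptyset$ for every $n$. By Lemma~\ref{Lemma:Displacement}(1), there are $n\ne n'$ and $g\in C(S')$ with $gS_ng^{-1}=S_{n'}$. Then $g\varphi^n(u)=\varphi^{n'}(u)$ for $u=a,b,b'$.

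Apply Lemma~\ref{Lemma:FreeQuotient} to the image of $g$ in $P\Sigma(F\ast\langle m\rangle)$. It shows that $\varphi^{n'-n}$ is an inner automorphism of $F$. This is impossible, since $\varphi^{n'-n}$ fixes $a$ and $b'$ but moves $b$.
\end{proof}

\subsection{SIL triples}\label{triples}

Suppose $a,b,c$ is a SIL triple. Let $N=\Lk(a)\cap\Lk(b)\cap\Lk(c)$. For $i\in\{a,b,c\}$, let $\Lambda_i$ be the component of $\Gamma\setminus N$ containing $i$, and put
\[ A_i=A_{\Lambda_i\cup N},\qquad X_i=\{x\in\Lambda_i\mid N\subseteq\Lk(x)\}. \]
If $x\in X_i$ and $j\ne i$, then $\Lambda_j$ is a component of $x$.

Proposition~\ref{Prop:Fork} has two consequences. First, $\Gamma\setminus N$ has no further component $M$, as otherwise $(a,b\mid M)$ and $(a,c\mid M)$ would form a fork. Thus $A$ is the amalgam of $A_a,A_b,A_c$ over $A_N$. Second, each $X_i$ is a clique: if $x,x'\in X_a$ were distinct and non-adjacent, then $(x,x'\mid\Lambda_c)$ and $(x,b\mid\Lambda_c)$ would form a fork. Define
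\[ D=\{g\in G\mid g(A_i)=A_i\text{ for } i=a,b,c\}. \]

\begin{lem}\label{Lemma:Centralizer}
The centralizer in $G$ of the $k$-th powers of $\inner a,\inner b,\gen a{\Lambda_c},\gen b{\Lambda_c}$ is $D$. The same holds with $b$ and $c$ exchanged.
\end{lem}

\begin{proof}
Let $X=X_a\cup X_b\cup X_c$, so that $A_X=A_{X_a}\ast A_{X_b}\ast A_{X_c}$. The centralizer of $A_N$ is $C=Z(A_N)\times A_X$. The group $C\cap A_i=Z(A_N)\times A_{X_i}$ injects into the abelianization of $A$. Hence:
\begin{equation}\label{fix}
\text{if $g\in G$ preserves $A_N$ and $A_i$, then $g$ fixes $X_i$ pointwise.}
\end{equation}

An element of $D$ preserves $A_N=A_a\cap A_b$, so it fixes $a$, $b$ and $c$. It therefore commutes with $\inner a$ and $\inner b$. It also commutes with $\gen a{\Lambda_c}$ and $\gen b{\Lambda_c}$, which are trivial on $A_a$ and $A_b$ and act on $A_c$ as conjugation by $a$ and $b$.

For the converse, we first note that every element of $G$ sends each $A_i$ to a conjugate. It suffices to check this for a generator $\gen xK$. If $x\in\Lambda_i\cup N$, then $\gen xK$ preserves $A_i$. Otherwise $(\Lambda_i\cup N)\setminus\St(x)$ is connected, so $\gen xK$ acts on $A_i$ trivially or as conjugation by $x$. We also note that $i$ is not conjugate into $A_N$. It therefore fixes a unique vertex of the Bass--Serre tree of the amalgam, and $A_i$ is the only conjugate of $A_i$ containing $i$. Consequently, if $g\in G$ fixes $i$, then $g(A_i)=A_i$.

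Now let $g$ commute with the four given elements. Then $g$ fixes $a$ and $b$, so it preserves $A_a$, $A_b$, $A_N$ and $C$. For $x\in X$, the element $g(x)\in C$ is conjugate to $x$ in $A$. Applying the retraction of $A$ onto $C$, we see that it is conjugate to $x$ by an element of $A_X$. The same holds for $g^{-1}$, so $g$ restricts to an automorphism of $A_X$. By \eqref{fix}, this automorphism fixes $P=A_{X_a}\ast A_{X_b}$ pointwise.

Write $g(c)=w^{-1}cw$ with $w\in A_X$. The centralizer of $c$ in $A_X$ is $A_{X_c}$, so $g(A_{X_c})=w^{-1}A_{X_c}w$. By Lemma~\ref{Lemma:FreeProduct} we may take $w\in P$. Evaluating the remaining two commutation relations at $c$ shows that $w$ commutes with $a^k$ and $b^k$. Thus $w=1$, so $g$ fixes $c$ and preserves $A_c$.
\end{proof}

\begin{prop}\label{Prop:Triple}
The graph $\Gamma$ has no SIL triple.
\end{prop}

\begin{proof}
Suppose it has one, and keep the notation above. Put $D_0=D\cap G_0$ and
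\[ u=(\inner a)^k,\qquad e=(\gen a{\Lambda_c})^k,\qquad e'=(\gen a{\Lambda_b})^k. \]
These commute with each other and with $D_0$. We have $u=ee'z$, where $z=(\gen a{\Lambda_a\setminus\St(a)})^k\in D_0$. On the centralizer of $D_0$, the function $f(g)=d(gx_0,D_0x_0)$ is subadditive and satisfies $f(g^{-1})=f(g)$. So the limit $|g|=\lim_n f(g^n)/n$ exists there.

Let $Y_1=Y\bigl((\inner a)^k,(\inner b)^k\bigr)$ and $Y_2=Y\bigl((\gen a{\Lambda_c})^k,(\gen b{\Lambda_c})^k\bigr)$. By Lemmas~\ref{Lemma:Displacement}(1) and~\ref{Lemma:Centralizer}, $Y_1\cap Y_2$ lies within some distance $\kappa$ of $D_0x_0$. The point $p=e^nx_0$ lies in $Y_1$, so its projection $p'$ to $Y_2$ lies in $Y_1\cap Y_2$. For $g\in D_0$, the point $q=u^ngx_0$ lies in $Y_2$. By \cite[II.2.4]{BH} and the CAT(0) inequality,
\[ d(p,q)^2\ge d(p,p')^2+d(p',q)^2. \]
Here $d(p,p')\ge f(e^n)-\kappa$ and $d(p',q)\ge f(u^n)-\kappa$. The infimum of $d(p,q)$ over $g\in D_0$ is $f(u^{-n}e^n)=f(e'^n)$. Dividing by $n^2$ and taking limits gives
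\[ |e'|^2\ge|e|^2+|u|^2. \]
Exchanging $b$ and $c$ leaves $D_0$ unchanged, so also $|e|^2\ge|e'|^2+|u|^2$. Hence $|u|=0$.

On the other hand, $P\Sigma(A_{\{a,b\}})$ is the group of inner automorphisms of the free group on $a,b$. The exponent sum of $a$ therefore defines a homomorphism $\chi\colon G_0\to\mathbb Z$ with $\chi(D_0)=0$ and $\chi(u)\ne0$. The orbit map of $G_0$ is a quasi-isometry, so $f(u^n)$ grows at least linearly in $n$. This contradicts $|u|=0$.
\end{proof}

Propositions~\ref{Prop:Fork} and~\ref{Prop:Triple} show that (2) implies (3) in Theorem~\ref{Theorem:A}.

\section{Groups of twists}\label{twists}

In this section $\Theta$ is a finite simplicial graph with vertex set $W$, and its right-angled Artin group $B$ is assumed to have trivial center. We write $B_U$ for the subgroup generated by $U\subseteq W$, and $\inn(w)$ for the automorphism $v\mapsto wvw^{-1}$.

\begin{defn}
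A \emph{twist} is a partition $W=P\sqcup L\sqcup Q$ together with a non-empty set $X\subseteq Q$ such that $P\ne\emptyset$, no edge joins $P$ to $Q$, every vertex of $X$ is adjacent to every vertex of $L$, and $B_X$ has trivial center. For $x\in X$, let $\tau_x\in\Aut(B)$ act on $P\cup L$ as $\inn(x)$ and fix $Q\cup L$.
\end{defn}

Consider a finite family of twists $(P_i,L_i,Q_i,X_i)$, $i\in I$, with automorphisms $\tau_{i,x}$. A \emph{label} of $i$ is one of the pairs $(i,0)$, $(i,1)$, and $h^*$ denotes the other label with the same index as $h$. Put
\[ U_{(i,0)}=Q_i\cup L_i,\qquad U_{(i,1)}=P_i\cup L_i. \]

\begin{defn}
The family is \emph{compatible} if there is a strict partial order on the labels such that:
\begin{enumerate}
\item[(O1)] $h<k$ implies $k^*<h^*$, and $h$ is never comparable to $h^*$;
\item[(O2)] if $h$ is a label of $i$ and $h<k$, then $U_h\cup X_i\subseteq U_k$;
\item[(O3)] if $i\ne j$ and no label of $i$ is comparable to a label of $j$, then $X_i\subseteq L_j$.
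\end{enumerate}
In the situation of (O3) we say that $i$ and $j$ \emph{cross}.
\end{defn}

\begin{prop}\label{Prop:Twists}
For a compatible family, the subgroup of $\Aut(B)$ generated by $\Inn(B)$ and all the $\tau_{i,x}$ is the fundamental group of a compact non-positively curved space. In particular it is CAT(0).
\end{prop}

\subsection{The space}

For $U\subseteq W$, let $S(U)$ be the Salvetti complex of $B_U$. We regard it as the set of points of $(\mathbb R/\mathbb Z)^W$ whose non-zero coordinates form a clique in $U$, with base point $0$. It is compact and non-positively curved.

For a single twist, the space we want is obtained by gluing $S(P\cup L)\times S(X)$ to $S(Q\cup L)\times S(X)$, so that $S(L)\times S(X)$ in the first piece is identified with $S(L)$ times the diagonal of $S(X)\times S(X)$ in the second. For several twists, we arrange such pieces like the vertices of Sageev's dual cube complex \cite{Sageev}.

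A \emph{selection} is an upward-closed set of labels containing at most one label of each index. It \emph{decides} the indices which occur in it. A \emph{chamber} is a selection which decides every index. For a chamber $\epsilon$, put
\[ U_\epsilon=\bigcap_{h\in\epsilon}U_h,\qquad Z_\epsilon=S(U_\epsilon)\times\prod_{i\in I}S(X_i). \]
We give $Z_\epsilon$ the $\ell^2$ product metric, after scaling the factor $S(X_i)$ by $\sqrt2$ whenever $(i,1)\in\epsilon$. Its points are written $(\theta,y)$, where $y=(y_i)$.

Two chambers are \emph{adjacent at $i$} if they differ only in the label of $i$. Let $\epsilon\ni(i,1)$ and $\epsilon'\ni(i,0)$ be such chambers. Then $U_\epsilon\cap L_i=U_{\epsilon'}\cap L_i$, and we claim that $X_i\subseteq U_{\epsilon'}$. Let $k\in\epsilon'$ have index $j\ne i$. If $j$ crosses $i$, then $X_i\subseteq U_k$ by (O3). Otherwise, by (O1), some label $h$ of $i$ lies below $k$ or below $k^*$. The second case is impossible, because $h$ belongs to $\epsilon$ or $\epsilon'$ while $k^*$ belongs to neither. So (O2) gives $X_i\subseteq U_k$, proving the claim.

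We may therefore define the \emph{wall map}
\begin{equation}\label{wall}
Z_\epsilon\supseteq S(U_\epsilon\cap L_i)\times\prod_jS(X_j)\longrightarrow Z_{\epsilon'},\qquad(\theta,y)\mapsto(\theta+y_i,\,y).
\end{equation}
It preserves base points, and the factor $\sqrt2$ makes it an isometric embedding. For a selection $\eta$, let $Z_\eta$ be the length space obtained by gluing the pieces $Z_\epsilon$ with $\epsilon\supseteq\eta$ along the wall maps between them.

\begin{lem}\label{Lemma:Gluing}
Let $\eta$ be a selection.
\begin{enumerate}
\item The chambers containing $\eta$ form a non-empty connected graph under adjacency, and $Z_\eta$ is compact and non-positively curved.
\item If $\eta\subseteq\eta'$, then $Z_{\eta'}\to Z_\eta$ is an injective local isometry.
\item The group $\pi_1(Z_\eta)$ is the free product of the groups $\pi_1(Z_\epsilon)$, $\epsilon\supseteq\eta$, modulo the identifications induced by the wall maps.
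\end{enumerate}
\end{lem}

\begin{proof}
We induct on the number of indices not decided by $\eta$. If there are none, then $Z_\eta$ is a product of Salvetti complexes. Otherwise choose an undecided index $i$; for (2) with $\eta'\ne\eta$, choose one decided by $\eta'$. For $\delta=0,1$, put
\begin{align*}
\eta_\delta&=\eta\cup\{k\mid k\ge(i,\delta)\},\\
\hat\eta_\delta&=\eta_\delta\cup\{k\mid k>(i,0)\text{ or }k>(i,1)\}.
\end{align*}
These are selections. Indeed, let $h,h'$ be labels of $i$. If $h<k$ and $h'<k^*$, then $h<h'^*$, contrary to (O1). If $h<k$ and $k^*\in\eta$, then $h^*\in\eta$, contrary to the choice of $i$.

Each chamber containing $\eta$ contains exactly one of $\eta_0,\eta_1$. Among these chambers, the pairs adjacent at $i$ give a bijection between those containing $\hat\eta_1$ and those containing $\hat\eta_0$. With the induction hypothesis, this gives the first assertion of (1). Every index $j$ not decided by $\hat\eta_\delta$ crosses $i$, so $X_j\subseteq L_i$ and $X_i\subseteq L_j$.

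Let $E_0$ be obtained by gluing the spaces $S(U_\epsilon\cap L_i)\times\prod_{j\ne i}S(X_j)$, for $\epsilon\supseteq\hat\eta_1$, by the formula \eqref{wall} for these crossing indices $j$. Let $E$ be the product of $E_0$ with $S(X_i)$ scaled by $\sqrt2$.

Setting the coordinates of $\theta$ outside $L_i$ to zero is $1$-Lipschitz on each piece. It commutes with the wall maps of $Z_{\hat\eta_1}$, because $X_j\subseteq L_i$. Hence $E$ embeds isometrically in $Z_{\hat\eta_1}$ as a retract. In the same way, setting the coordinates outside $L_i\cup X_i$ to zero shows that $E_0\times S(X_i)\times S(X_i)$ embeds isometrically in $Z_{\hat\eta_0}$. The diagonal then gives an isometric embedding of $E$ in $Z_{\hat\eta_0}$.

By the induction hypothesis for (2), we obtain injective local isometries $E\to Z_{\eta_0}$ and $E\to Z_{\eta_1}$. By construction, $Z_\eta$ is the result of gluing $Z_{\eta_0}$ to $Z_{\eta_1}$ along them. A space obtained by gluing two compact non-positively curved spaces along locally convex closed subspaces is non-positively curved, and contains both as locally convex subspaces \cite[II.11.6]{BH}. This proves (1). It also proves (2), since $\eta'$ contains $\eta_0$ or $\eta_1$.

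Finally, $E$ is a retract of $Z_{\hat\eta_1}$, so $\pi_1(E)$ is generated by the fundamental groups of the walls at $i$. Now (3) follows from van Kampen's theorem.
\end{proof}

\subsection{The fundamental group}

\begin{proof}[Proof of Proposition~\ref{Prop:Twists}]
Let $\Pi=\pi_1(Z_\emptyset)$. We have $\pi_1(Z_\epsilon)=B_{U_\epsilon}\times\prod_iB_{X_i}$. Write $t^\epsilon_{i,x}$ for the generator $x$ of the factor $B_{X_i}$. The wall map \eqref{wall} imposes the relations
\[ t^\epsilon_{i,x}=x\,t^{\epsilon'}_{i,x},\qquad t^\epsilon_{j,x}=t^{\epsilon'}_{j,x}\quad(j\ne i), \]
and identifies the two copies of each $v\in U_\epsilon\cap L_i$.

We first define a homomorphism $\Phi\colon\Pi\to\Aut(B)$. For $x\in X_i$, put
\[ \gamma_{(i,0),x}=\tau_{i,x}^{-1},\qquad\gamma_{(i,1),x}=\inn(x)\tau_{i,x}^{-1}. \]
Then $\gamma_{h,x}$ fixes $U_h$ and acts on $U_{h^*}$ as $\inn(x)^{\pm1}$. Let $\Phi$ send $v\in U_\epsilon$ to $\inn(v)$, and send $t^\epsilon_{i,x}$ to $\gamma_{h,x}$, where $h$ is the label of $i$ in $\epsilon$. The wall relations hold. Also, $\gamma_{h,x}$ commutes with $\inn(v)$ for $v\in U_h$, and with $\gamma_{h,x'}$ for $x'\in X_i$ adjacent to $x$.

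It remains to show that $\gamma_{h,x}$ and $\gamma_{k,x'}$ commute when $h,k\in\epsilon$ have distinct indices $i,j$. If $i$ and $j$ cross, then $x$ and $x'$ commute and are fixed by both automorphisms, and the claim is clear. Otherwise, since $h<k^*$ is impossible, we have $h^*<k$ or $h<k$, after exchanging $h$ and $k$ if necessary. If $h^*<k$, then by (O2) the automorphism $\gamma_{k,x'}$ fixes $U_{h^*}$ and $x$, while $\gamma_{h,x}$ fixes $U_{k^*}$ and $x'$. So they commute. If $h<k$, the previous case shows that $\gamma_{k,x'}$ commutes with $\gamma_{h^*,x}$ and fixes $x$. Hence it commutes with $\gamma_{h,x}=\inn(x)^{\pm1}\gamma_{h^*,x}$. Thus $\Phi$ is well defined.

For $v\in W$, the set $\eta_v=\{h\mid v\notin U_{h^*}\}$ is a selection, and $v\in U_\epsilon$ if and only if $\epsilon\supseteq\eta_v$. By Lemma~\ref{Lemma:Gluing}(1), $v$ lies in some $U_\epsilon$, and all its copies are identified in $\Pi$. Similarly, $t^\epsilon_{i,x}\in\Pi$ depends only on $x$ and the label of $i$ in $\epsilon$. The image of $\Phi$ is therefore the group in the statement.

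If $v,v'$ are adjacent, then $\eta_v\cup\eta_{v'}$ is a selection, so $v$ and $v'$ commute in $\Pi$. We obtain a homomorphism $B\to\Pi$. Its composite with $\Phi$ is $\inn$, which is injective. Its image is normal, because each $v\in W$ commutes with one of the two elements $t_{i,x}^\epsilon$, and these differ by $x\in B$. Moreover, $\Pi/B$ is a quotient of $\prod_iB_{X_i}$. So $\Phi$ is injective provided that the homomorphism
\[ \prod_iB_{X_i}\to\Out(B),\qquad X_i\ni x\mapsto[\tau_{i,x}^{-1}], \]
is injective.

The factors have trivial center, so a non-trivial kernel would contain an element $u\ne1$ of some factor $B_{X_i}$. Choose $p\in P_i$ and pass to the quotient $B_{X_i}\ast\langle p\rangle$ of $B$. There $u$ induces the automorphism which fixes $B_{X_i}$ and sends $p$ to $u^{-1}pu$. This is not inner, since $B_{X_i}$ has trivial centralizer in the free product. So $\Phi$ is injective. Finally, $\Pi$ acts geometrically on the universal cover of $Z_\emptyset$, which is CAT(0) by Lemma~\ref{Lemma:Gluing}(1) and the Cartan--Hadamard theorem.
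\end{proof}

\section{Graphs without forks or SIL triples}\label{positive}

Throughout this section, $\Gamma$ has no fork and no SIL triple. We shall realize $G$ as a group of the kind in Proposition~\ref{Prop:Twists}.

\subsection{A normal right-angled Artin subgroup}

A component $M$ of $a$ is \emph{shared} if there is a SIL $(a,b\mid M)$. We then call the component of $a$ containing $b$ the \emph{parent} of $M$. It is distinct from $M$, and it is independent of $b$ because there are no forks. These notions depend on the vertex $a$.

\begin{lem}\label{Lemma:Parent}
A parent is never shared.
\end{lem}

\begin{proof}
Let $M,K$ be components of $a$. Suppose there are SILs $(a,b\mid M)$ and $(a,c\mid K)$, with $b\in K$. Then
\[ \partial M\subseteq\Lk(a)\cap\Lk(b)\subseteq\partial K\subseteq\Lk(c). \]
If $c\notin M$, then $(a,c\mid M)$ is a SIL by Lemma~\ref{Lemma:Basic}(1), and we have a fork since $c\notin K$. So $c\in M$. By symmetry, $\partial M=\partial K=\Lk(a)\cap\Lk(b)\cap\Lk(c)$. Hence $M$ and $K$ are components of the complement of this set, and $a,b,c$ is a SIL triple.
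\end{proof}

A \emph{block} of $a$ is the union of an unshared component of $a$ and all the components of $a$ having it as parent. The blocks of $a$ partition $V\setminus\St(a)$. Let $\Theta$ be the graph whose vertices are the pairs $(a,K)$ with $K$ a block of $a$, in which distinct vertices $(a,K)$ and $(b,L)$ are adjacent unless $b\in K$ and $a\in L$. Every vertex of $\Theta$ has a non-neighbor other than itself, so its right-angled Artin group $B$ has trivial center. The next lemma adapts the treatment of graphs without SILs in \cite{CRSV}.

\begin{lem}\label{Lemma:Embedding}
The assignment $(a,K)\mapsto\gen aK$ defines an injective homomorphism $\psi\colon B\to G$, whose image contains $\Inn(A)$.
\end{lem}

\begin{proof}
Let $(a,K)$ and $(b,L)$ be adjacent. We show that their images commute. We may assume that $b\notin\St(a)$ and $b\notin K$. No component $N\subseteq K$ of $a$ is a component of $b$, since otherwise its parent would contain $b$. So $\partial N\not\subseteq\Lk(b)$ by Lemma~\ref{Lemma:Basic}(1), and $N$ is joined to $a$ outside $\St(b)$. Thus $\{a\}\cup K$ lies in one component of $b$, and Lemma~\ref{Lemma:Basic}(2) applies.

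Define $p\colon A\to B$ by $p(a)=\prod_K(a,K)$, the product over the blocks of $a$. Then $\psi p(a)=\inner a$, so $\psi p$ is an isomorphism onto $\Inn(A)$. If $a\notin L$, then $(b,L)$ commutes with every $(a,K)$. If $a\in L$, then $p(b)(b,L)^{-1}$ does so instead. It follows that $p(A)$ is normal in $B$ and that $B/p(A)$ is abelian. Hence $[\ker\psi,B]\subseteq\ker\psi\cap p(A)=1$. So $\ker\psi$ is central, and therefore trivial.
\end{proof}

\subsection{The twists}

Let $I$ be the set of all $M$ which occur in some SIL $(a,b\mid M)$. For $M\in I$, put
\[ O_M=V\setminus(M\cup\partial M),\qquad T_M=\{a\mid M\text{ is a shared component of }a\}. \]
Then $\emptyset\ne T_M\subseteq O_M$. Every vertex of $T_M$ is adjacent to all of $\partial M$, and is non-adjacent to some other vertex of $T_M$. We call $M$ and $O_M$ the two \emph{halves} associated with $M$, and write $H^*$ for the half opposite to $H$.

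\begin{lem}\label{Lemma:Halves}
Let $M\in I$.
\begin{enumerate}
\item If $v$ lies in a half $H$, then $H^*$ lies in a single component of $v$.
\item If $a\in T_M$ and $v\in O_M\setminus\St(a)$, then the block of $v$ containing $M$ also contains $a$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in O_M$, statement (1) holds because $M$ is connected. Let $v\in M$, and choose $a\in T_M$. Suppose some component $N$ of $v$ meets $O_M$ but does not contain $a$. Then $N$ misses $\partial M\subseteq\Lk(a)$, so $N\subseteq O_M$. Hence $\partial N\subseteq\Lk(v)\setminus M\subseteq\partial M\subseteq\Lk(a)$, and $(a,v\mid N)$ is a SIL. Among the components of $a$, the shared component $M$ is then the parent of $N$. This contradicts Lemma~\ref{Lemma:Parent}.

For (2), if $\partial M\subseteq\Lk(v)$, then $(v,a\mid M)$ is a SIL, and the parent of $M$ contains $a$. Otherwise a vertex of $\partial M$ joins $M$ to $a$ outside $\St(v)$.
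\end{proof}

For $v$ in a half $H$, let $s_M(v)=(v,K)$, where $K$ is the block of $v$ containing $H^*$. Put
\[ P_M=s_M(M),\qquad Q_M=s_M(O_M),\qquad X_M=s_M(T_M), \]
and let $L_M$ consist of the remaining vertices of $\Theta$.

\begin{lem}\label{Lemma:IsTwist}
The data $(P_M,L_M,Q_M,X_M)$ form a twist of $\Theta$. For $a\in T_M$, conjugation by $\gen aM$ preserves $\psi(B)$ and induces the automorphism $\tau_{M,s_M(a)}$ of $B$.
\end{lem}

\begin{proof}
By the definition of $\Theta$, no edge joins $P_M$ to $Q_M$. By Lemma~\ref{Lemma:Halves}(2), $X_M$ and $T_M$ span isomorphic graphs, so $B_{X_M}$ has trivial center.

Let $a\in T_M$ and $(v,K)\in Q_M\cup L_M$. There are three cases.
\begin{itemize}
\item If $v\in\St(a)$, which includes the case $v\in\partial M$, then $a\notin K$.
\item If $v\in O_M\setminus\St(a)$, then by Lemma~\ref{Lemma:Halves}(2) the block $K$ contains $\{a\}\cup M$ or is disjoint from it, according as $(v,K)$ lies in $Q_M$ or in $L_M$.
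\item If $v\in M$, then $K$ misses $O_M$. It also misses $\partial M\subseteq\Lk(a)$, so $\{v\}\cup K\subseteq M$.
\end{itemize}
In each case $\gen aM$ commutes with $\gen vK$ by Lemma~\ref{Lemma:Basic}(2). In each case, if $(v,K)\in L_M$ then $a\notin K$, so $(v,K)$ is adjacent to $s_M(a)$. Thus we have a twist.

Finally, write $s_M(a)=(a,K_a)$, and let $(v,K)\in P_M$. Then $\{a\}\cup(K_a\setminus M)\subseteq O_M\subseteq K$, so $\gen a{K_a\setminus M}$ commutes with $\gen vK$. Hence $\gen aM$ and $\gen a{K_a}=\psi(s_M(a))$ conjugate $\gen vK$ in the same way.
\end{proof}

\begin{lem}\label{Lemma:Compatible}
The family of twists indexed by $I$ is compatible.
\end{lem}

\begin{proof}
Associate the half $H_h=M$ to the label $h=(M,1)$, and the half $H_h=O_M$ to $h=(M,0)$. In both cases put $T_h=T_M$. Then $U_h$ is the complement of $s_M(H_{h^*})$. Declare that $h<k$ if
\[ H_h\subseteq H_k,\qquad H_{k^*}\subseteq H_{h^*},\qquad T_h\cap H_{k^*}=\emptyset,\qquad T_k\cap H_h=\emptyset. \]
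This relation is transitive. It is irreflexive because $\emptyset\ne T_M\subseteq O_M$. It satisfies (O1), since opposite halves are non-empty and disjoint.

For (O2), let $h<k$ be labels of $M$ and $M'$. If $v\in H_{k^*}\subseteq H_{h^*}$, then the block of $v$ containing $H_k$ contains $H_h$, so $s_{M'}(v)=s_M(v)$. Thus $U_h\subseteq U_k$. Also $X_M\subseteq U_k$, because $T_h\cap H_{k^*}=\emptyset$.

For (O3), let $M\ne M'$. If $T_M\subseteq\partial M'$, then $X_M\subseteq L_{M'}$. So suppose that some $a\in T_M$ lies in a half associated with $M'$, and call the opposite half $J$. We shall find two comparable labels.

By Lemma~\ref{Lemma:Halves}(1), $J$ lies in one component of $a$. That component is either $M$ or a subset of $O_M$. So $J\subseteq H$ for a half $H$ associated with $M$. Every vertex of $\partial M'$ has a neighbor in $M'$ and a neighbor in $T_{M'}\subseteq O_{M'}$, and hence a neighbor in $J$. As $H^*$ has no neighbor in $H$, it misses both $J$ and $\partial M'$. Thus $H^*\subseteq J^*$.

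Suppose $b\in T_M\cap J$. Then $H=O_M$, so $J^*$ contains both $M$ and $a$. But $J^*$ lies in one component of $b$, which must be $M$. This gives $a\in M$, a contradiction.

Suppose $b\in T_{M'}\cap H^*$. Then $b\in O_{M'}\setminus J$, so $J=M'$. The half $H\supseteq M'$ lies in one component of $b$, so $H=M'$. Since $M\ne M'$, we have $H=O_M$, and so $a\in J$. This is again a contradiction.

Hence the label of $J$ lies below the label of $H$.
\end{proof}

\begin{prop}\label{Prop:Positive}
The group $G$ is CAT(0).
\end{prop}

\begin{proof}
By Laurence's theorem, $G$ is generated by $\psi(B)$ and the automorphisms $\gen aM$ with $M\in I$ and $a\in T_M$. By Lemma~\ref{Lemma:IsTwist}, $\psi(B)$ is normal in $G$, and the image of the resulting homomorphism $G\to\Aut(B)$ is generated by $\Inn(B)$ and the automorphisms $\tau_{M,x}$. This homomorphism is injective, because $\psi(B)$ contains $\Inn(A)$, whose centralizer in $G$ is trivial. Now apply Lemma~\ref{Lemma:Compatible} and Proposition~\ref{Prop:Twists}.
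\end{proof}

Propositions~\ref{Prop:Fork}, \ref{Prop:Triple} and~\ref{Prop:Positive} prove Theorem~\ref{Theorem:A}.

\begin{exam}
Let $\Gamma$ be the disjoint union of a vertex $m$ and a connected graph $\Lambda$ which is not complete, so that $A=A_\Lambda\ast\mathbb Z$. Any two distinct non-adjacent vertices $a,b$ of $\Lambda$ give a SIL $(a,b\mid\{m\})$. There is no SIL triple unless some star separates $\Lambda$, and there is a fork exactly when some star separates $\Lambda$. So $P\Sigma(A)$ is CAT(0) if and only if no star separates $\Lambda$. This holds when $\Lambda$ is a cycle, or a path with three or four vertices. It fails when $\Lambda$ is a path with five vertices.

If $\Gamma$ is a tree, then any three neighbors of a vertex form a SIL triple. So $P\Sigma(A)$ is CAT(0) if and only if $\Gamma$ is a path.
\end{exam}

\section{Actions on cube complexes}\label{cubes}

We give the vertex set of a CAT(0) cube complex the combinatorial metric, and write $\med$ for the median, which is $1$-Lipschitz in each variable. An \emph{axis} of an automorphism $g$ is a combinatorial geodesic line along which $g$ translates non-trivially. After barycentric subdivision, every automorphism either fixes a vertex or has an axis \cite{Haglund}. For an axis $\ell$, let $\Hull(\ell)$ be the set of vertices not separated from $\ell$ by any hyperplane. It contains $\med(p,q,z)$ for all $p,q\in\ell$ and all $z$.

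\begin{lem}\label{Lemma:Hull}
Let $g,h$ be commuting automorphisms of a finite-dimensional CAT(0) cube complex, and let $\ell$ be an axis of $g$. Then some positive power of $h$ has bounded displacement on $\Hull(\ell)$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the set of hyperplanes crossing $\ell$, and fix $x\in\ell$. The line $h\ell$ is also an axis of $g$. If some $H\in\mathcal H$ did not cross $h\ell$, then infinitely many of the hyperplanes $g^jH$ would separate $x$ from $hx$. This and the symmetric statement show that $h\mathcal H=\mathcal H$.

Let $n$ be the dimension and let $H\in\mathcal H$. Two of $H,gH,\dots,g^nH$ are disjoint, so each halfspace bounded by $H$ is nested with its image under $g^{n!}$. The halfspaces bounded by elements of $\mathcal H$ therefore form finitely many $\langle g^{n!}\rangle$-orbits, each of which is a chain. Some power $h^k$ preserves every chain, and shifts it by a fixed number of steps. So, for any vertex $p$, only boundedly many elements of $\mathcal H$ separate $p$ from $h^kp$. If $p\in\Hull(\ell)$, then any other hyperplane separating $p$ from $h^kp$ also separates $x$ from $h^kx$.
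\end{proof}

\begin{prop}\label{Prop:Cubes}
If $\Gamma$ has a SIL, then no finite-index subgroup of $G$ acts geometrically on a CAT(0) cube complex.
\end{prop}

\begin{proof}
Let $(a,b\mid M)$ be a SIL and let $c\in M$. Suppose a finite-index subgroup $G_0$ acts geometrically on a CAT(0) cube complex, which we subdivide. Choose a vertex $x$, and choose $q\ge1$ such that $G_0$ contains all $q$-th powers of elements of $G$. Put
\[ \alpha=(\inner a)^q,\qquad\beta=(\gen aM)^q,\qquad\delta=\alpha\beta^{-1}. \]
These commute and have infinite order, so they have axes $\ell_\alpha,\ell_\beta,\ell_\delta$. Let $m_n=\med(x,\alpha^{-n}x,\beta^{-n}x)$. The points $m_n$ stay within bounded distance of both $\Hull(\ell_\alpha)$ and $\Hull(\ell_\beta)$. The points $\alpha^nm_n=\med(\alpha^nx,x,\delta^nx)$ stay within bounded distance of $\Hull(\ell_\delta)$.

Now $\alpha$ commutes with $\gen aM$ and $\gen bM$, while $\beta$ commutes with $\inner a$ and $\inner b$, and $\delta$ commutes with $\inner c$. By Lemma~\ref{Lemma:Hull}, there is a multiple $k$ of $q$ such that the entries of
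\[ S=\bigl((\inner a)^k,(\inner b)^k,(\gen aM)^k,(\gen bM)^k\bigr) \]
have bounded displacement on the points $m_n$, and $(\inner c)^k$ has bounded displacement on the points $\alpha^nm_n$. By Lemma~\ref{Lemma:Displacement}(1), there are $d_n\in C(S)$ with $d(m_n,d_nx)$ bounded. By properness, the elements
\[ (\alpha^nd_n)^{-1}(\inner c)^k(\alpha^nd_n) \]
take only finitely many values.

Project to the pure symmetric automorphism group of the free group $A_{\{a,b,c\}}$. The image of $d_n$ fixes $a$ and $b$, so it is trivial by Lemma~\ref{Lemma:FreeQuotient}. The displayed element therefore maps to conjugation by $a^{qn}c^ka^{-qn}$. These automorphisms are pairwise distinct, which is a contradiction.
\end{proof}

If $\Gamma$ has no SIL, then $G$ is a right-angled Artin group \cite[Theorem 3.6]{CRSV}, and it acts geometrically on the universal cover of its Salvetti complex. Together with Proposition~\ref{Prop:Cubes}, this proves Theorem~\ref{Theorem:B}.

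\end{document}
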